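# The center-of-mass charge of compact binaries beyond leading order: memory, spins, and eccentricity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical relativity waveforms are mapped to the center-of-mass (CoM) frame by fitting a boost and a translation to the Bondi CoM charge. The best available model of the physical part of this charge, due to Khairnar *et al.*, is of leading post-Newtonian (PN) order and omits spin and eccentricity. We show that the charge of an adiabatic inspiral is an explicit quadratic form in the strain modes, with corrections computable to any adiabatic order. We evaluate it for quasicircular binaries through 2PN order with aligned spins, and through 2.5PN order without spins. Gravitational memory contributes already at leading order and changes the published coefficient from $1142/105$ to $1175/108$. We also obtain the charge of precessing and of eccentric binaries through 0.5PN order. Eccentricity produces a slow motion that is enhanced by two PN orders. Finally, we bound the dependence of the fitted frame on the fitting window. All results are analytical.

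## I. Introduction

Two gravitational waveforms can be compared only in a common Bondi–van der Burg–Metzner–Sachs (BMS) frame. A numerical relativity (NR) simulation inherits its frame from its initial data and gauge conditions, and an unwanted translation or boost mixes the dominant modes into the weaker ones. The first remedy used the coordinate trajectories of the horizons [1]. Mitman *et al.* [2] replaced these with the Bondi CoM charge $\vec{\mathcal G}$ and removed its linear trend.

The charge also oscillates, because the binary recoils against its own radiation. A linear fit mistakes part of this motion for a frame error. Khairnar *et al.* [3] therefore added the model

$$
\vec{\mathcal G}=-\frac{1142}{105}\,\delta\,\nu^2M^2x^{5/2}\,\hat\lambda \tag{1}
$$

to the fit, with two nuisance parameters for its amplitude and direction. This reduced the variance of the fitted parameters across windows by median factors of up to about 25. They had to exclude nearly equal masses, and they left higher PN orders, precession, and eccentricity open.

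Much is known about the underlying fluxes. The boost flux is due to Ashtekar and Streubel [4], and its multipole expansion was studied by Nichols [5], Blanchet and Faye [6], and Compère, Oliveri, and Seraj [7]. Nichols also examined its behavior under supertranslations and its value for nonspinning circular binaries. Spin corrections to a CoM flux built from source moments appear in Ref. [8]. The momentum flux is known for eccentric orbits [9], with spins [10,11], and through 2.5PN order [12,13]. To our knowledge, the Bondi charge itself has not been given beyond Eq. (1).

In this work we obtain that charge. Section II recalls the balance laws and derives the transformation of the charge. Section III expresses the charge through the waveform, without a PN expansion, in Eq. (10). Section IV gives the PN results, Eqs. (16)–(19), (23), and (27). Section V bounds the error of the fitted frame, and Sec. VI discusses the limits of our results.

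### A. Conventions

We set $G=c=1$, $M=m_1+m_2$, $\nu=m_1m_2/M^2$, and $\delta=(m_1-m_2)/M$. The unit vector $\hat n$ points from body 2 to body 1, $\hat\ell$ is the orbital normal, and $\hat\lambda=\hat\ell\times\hat n$. For orbital frequency $\Omega$ we write $v=x^{1/2}=(M\Omega)^{1/3}$. PN orders are counted relative to the leading term of the charge.

The bodies are black holes, with dimensionless spin combinations

$$
\vec S=\frac{\vec S_1+\vec S_2}{M^2},\qquad \vec\Sigma=\frac1M\left(\frac{\vec S_2}{m_2}-\frac{\vec S_1}{m_1}\right).
$$

For aligned spins, $S$ and $\Sigma$ are the components along $\hat\ell$, and $a\equiv2S+\delta\Sigma$.

The distance-rescaled strain is $h=h_+-ih_\times=\sum h_{\ell m}\,{}_{-2}Y_{\ell m}$. The unit vector on the celestial sphere is $N^i$, and $\langle f|g\rangle=\oint\bar fg$. For a vector we write $V_+=V^x+iV^y$.

## II. BMS charges and their transformation

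Let $E$, $\vec P$, $\vec J$, and $\vec K$ be the Dray–Streubel Poincaré charges [4], and let $\vec{\mathcal G}=\vec K+u\vec P$. The vector fitted in Ref. [3] is $\vec{\mathcal G}/E$. In terms of the Bondi shear $C_{AB}$, the vacuum balance laws are [4,7]

$$
\dot P^i=-\frac1{32\pi}\oint N^i\dot C_{AB}\dot C^{AB},\qquad \dot{\mathcal G}^i=P^i+F^i, \tag{2}
$$

$$
F^i=\frac1{32\pi}\oint\dot C^{AB}\left(N^i-D^CN^i\,D_C\right)C_{AB}. \tag{3}
$$

The operator in Eq. (3) is a commutator. Since $D^2N^i=-2N^i$, we have $[D^2,N^i]=2(D^CN^iD_C-N^i)$. On spin weight $-2$ we have $D^2=4-L^2$, where $L^2$ has eigenvalues $\ell(\ell+1)$. The operator is therefore

$$
A^i=\tfrac12[L^2,N^i],
$$

which is anti-Hermitian. Using $C_{AB}C^{AB}=2|h|^2$, we find

$$
\dot P^i=-\frac{\langle\dot h|N^i\dot h\rangle}{16\pi},\qquad
F^i=\frac{\langle\dot h|A^ih\rangle-\langle h|A^i\dot h\rangle}{32\pi}. \tag{4}
$$

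Now consider a frame in which the source is displaced by $\vec X(u)=\vec\Delta-\vec\beta u$. To first order in $\vec\Delta$ and $\vec\beta$, two things change.

First, the generators mix, so that on a fixed cut $\vec K'=\vec K+E\vec\Delta-\vec\beta\times\vec J$ and $\vec P'=\vec P-E\vec\beta$. Second, the cut $u'=u_0$ lies at $u=u_0+\vec N\cdot\vec X$. The balance law holds between arbitrary cuts [4], and at $u=u_0$ the flux density of $\vec K+u_0\vec P$ is the integrand of Eq. (3). Adding the two effects gives

$$
\mathcal G'^i=\mathcal G^i+EX^i-(\vec\beta\times\vec J)^i+\frac{1}{16\pi}\,\mathrm{Re}\,\langle\dot h|(\vec N\cdot\vec X)A^ih\rangle . \tag{5}
$$

This holds for any waveform. During an inspiral the last term is smaller than $EX^i$ by $O(\nu^2x^{7/2})$. Dropping it gives the transformation used in Ref. [3].

## III. The CoM charge from the waveform

### A. Quasicircular, nonprecessing binaries

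We work in the PNBMS frame, where $h$, $\vec P$, and $\vec{\mathcal G}$ vanish as $u\to-\infty$. The modes have the helical form

$$
h_{\ell m}=H_{\ell m}(u)\,e^{-im\psi},\qquad \dot\psi=\Omega,\qquad h_{\ell,-m}=(-1)^\ell\bar h_{\ell m}.
$$

The amplitudes and $\Omega$ evolve on the radiation-reaction time. Each of their derivatives brings a factor $O(\eta\Omega)$, where

$$
\eta\equiv\frac{\dot x}{x\Omega}=\frac{64}{5}\nu v^5\,[1+O(v^2)]. \tag{6}
$$

Reflection symmetry makes $\mathcal G^z$ vanish.

The operator $N_+$ takes $(\ell,m)$ to $(\ell',m+1)$ with the standard matrix elements $c$ [14]. Those of $A_+$ are $\kappa c$, where $\kappa=[\ell'(\ell'+1)-\ell(\ell+1)]/2$. Explicitly,

$$
\begin{aligned}
\ell'=\ell+1:&\quad \kappa=\ell+1, & c&=-\frac1{\ell+1}\sqrt{\frac{(\ell-1)(\ell+3)(\ell+m+1)(\ell+m+2)}{(2\ell+1)(2\ell+3)}},\\
\ell'=\ell:&\quad \kappa=0, & c&=\frac{2\sqrt{(\ell-m)(\ell+m+1)}}{\ell(\ell+1)},\\
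\ell'=\ell-1:&\quad \kappa=-\ell, & c&=\frac1\ell\sqrt{\frac{(\ell-2)(\ell+2)(\ell-m)(\ell-m-1)}{(2\ell-1)(2\ell+1)}}.
\end{aligned}\tag{7}
$$

Hence $\dot P_+$ and $F_+$ both have the form $Z=z(u)e^{i\psi}$, with $z$ slowly varying. Define $\mathcal Dz=i\,\partial_u(z/\Omega)$. Integrating by parts $j$ times gives the identity

$$
\int_{-\infty}^uZ\,du=\mathcal I_j[Z]+\int_{-\infty}^u(\mathcal D^jz)e^{i\psi}du,\qquad
\mathcal I_j[Z]\equiv\frac{e^{i\psi}}{i\Omega}\sum_{k<j}\mathcal D^kz .
$$

Each $\mathcal D$ supplies a factor $O(\eta)$. At early times $x\propto|u|^{-1/4}$ and $\eta\Omega\propto1/|u|$, so one more integration by parts bounds the last integral by $O(\eta^j|z|/\Omega)$. Applying this twice to Eq. (2) gives

$$
\mathcal G_+=\mathcal I_j\big[\,\mathcal I_j[\dot P_+]+F_+\big]+O(\eta^j\nu^2M^2x^{5/2}). \tag{8}
$$

For $j=1$ we may also set $\dot h_{\ell m}=-im\Omega h_{\ell m}$. A pair of modes with product $\Pi=\bar h_{\ell',m+1}h_{\ell m}$ then contributes

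$$
\dot P_+=-\frac{\Omega^2}{16\pi}\,c\,m(m+1)\,\Pi,\qquad F_+=\frac{i\Omega}{32\pi}\,c\,\kappa(2m+1)\,\Pi. \tag{9}
$$

The reflected pair, $(\ell',-m-1)\to(\ell,-m)$, contributes equally. Each integration divides by $i\Omega$, so the frequency cancels:

$$
\boxed{\;\mathcal G_+=\frac1{16\pi}\sum_{m\ge0}\sum_{\ell,\ell'}c\,w\;\bar h_{\ell',m+1}\,h_{\ell m},\qquad w=2m(m+1)+\kappa(2m+1),\;} \tag{10}
$$

up to relative corrections $O(\eta)$. The first terms are

$$
16\pi\mathcal G_+=\tfrac83\bar h_{22}h_{21}-9\sqrt{\tfrac{30}7}\,\bar h_{33}h_{22}-\tfrac53\sqrt{\tfrac27}\,\bar h_{22}h_{31}-\sqrt{\tfrac{12}7}\,\bar h_{31}h_{20}-\tfrac4{\sqrt7}\bar h_{31}h_{40}+\cdots .
$$

Equation (10) can be evaluated directly on NR modes. It needs no masses, spins, or orbital phase, and it holds equally well at equal masses.

We will also need the first correction in $\eta$. Suppose that $H_{\ell m}\propto x^p$ and $H_{\ell',m+1}\propto x^{p'}$, and let $s=p+p'$. Keeping the amplitude derivatives in Eq. (9) makes the replacements

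$$
m(m+1)\to m(m+1)+i\eta[(m+1)p-mp'],\qquad 2m+1\to2m+1+i\eta(p-p').
$$

The first integration brings a factor $1+i\eta(s+\frac32)$, and the second a factor $1+i\eta s$. Thus $w\to w+i\eta w_1$, with

$$
w_1=2[(m+1)p-mp']+m(m+1)(2s+3)+\kappa(p-p')+sw. \tag{11}
$$

### B. General bound orbits

In the adiabatic limit, let the waveform be multiperiodic, $h=\sum_kh_ke^{-ik\cdot\theta}$, with frequencies $\omega_k=k\cdot\dot\theta$. We assume that the motion is nonresonant. We also assume that its torus is preserved by reversing positions and velocities at fixed spins, an operation that leaves the constants of motion unchanged.

This reversal flips polar vectors, so the torus averages of $\dot{\vec P}$ and $\vec F$ vanish. We define the CoM frame as the one in which $\vec P$ and $\vec{\mathcal G}$ also have zero average. Integrating Eqs. (2) and (4) term by term gives

$$
\mathcal G^i=\frac1{32\pi}\sum_{k\ne k'}e^{i(k'-k)\cdot\theta}\Big\langle h_{k'}\Big|\Big[\frac{2\omega_k\omega_{k'}}{(\omega_{k'}-\omega_k)^2}N^i+\frac{\omega_{k'}+\omega_k}{\omega_{k'}-\omega_k}A^i\Big]h_k\Big\rangle . \tag{12}
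$$

Setting $\omega_k=m\Omega$ recovers Eq. (10).

## IV. Modeling the CoM charge in PN theory

### A. Aligned spins

We write the known PN modes as

$$
h_{\ell m}=2\nu Mx\sqrt{16\pi/5}\;b_{\ell m}f_{\ell m}(v)\,e^{-im\psi},
$$

with the constants $b_{\ell m}$ and series $f_{\ell m}$ listed in the Appendix. For each pair we define $C$ by $iC=c\,\bar b_{\ell',m+1}b_{\ell m}$. With $\hat n=(\cos\psi,\sin\psi,0)$, Eqs. (10) and (11) become

$$
\vec{\mathcal G}=-\nu^2M^2x^{5/2}\left(\mathrm{Re}\,g\;\hat\lambda-\mathrm{Im}\,g\;\hat n\right), \tag{13}
$$

$$
g=-\frac4{5v}\sum C\,(w+i\eta w_1)\,\bar f_{\ell',m+1}f_{\ell m}. \tag{14}
$$

For $m\neq0$, the series $f_{\ell m}$ starts at $v^{\ell-2}$ if $\ell+m$ is even and at $v^{\ell-1}$ if it is odd. The memory modes $(2,0)$, $(4,0)$, $(6,0)$, $(8,0)$ start at $v^0$, $v^0$, $v^2$, $v^4$, and the $(3,0)$ mode starts at $v^5$. Table I lists all pairs that contribute to $g$ through $v^5$.

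**Table I.** Mode pairs in Eq. (14). The values of $w_1$ are needed only for the six lowest-order pairs.

| Pair | $C$ | $w$ | $w_1$ | Pair | $C$ | $w$ |
|---|---|---|---|---|---|---|
| 21→22 | 2/9 | 4 | 30 | 32→43 | −3/56 | 32 |
| 22→33 | −15/28 | 27 | 114 | 41→32 | 1/3528 | −8 |
| 31→22 | 1/252 | −5 | 6 | 41→42 | 1/17640 | 4 |
| 20→31 | −5/3528 | 3 | 8 | 42→43 | 1/280 | 12 |
| 40→31 | 1/84672 | −4 | −6 | 43→44 | 2/35 | 24 |
| 20→21 | 5/126 | 0 | 2 | 44→55 | −625/1188 | 85 |
| 21→32 | −10/189 | 13 | | 42→53 | −1/880 | 37 |
| 31→32 | 5/1512 | 4 | | 51→42 | 1/498960 | −11 |
| 32→33 | 5/56 | 12 | | 53→44 | 1/220 | −11 |
| 31→42 | −5/10584 | 16 | | 40→51 | −1/7983360 | 5 |
| 42→33 | 5/1176 | −8 | | 60→51 | −4195/306867585024 | −6 |
| 33→44 | −10/21 | 52 | | 30→21 | $4i/105$ | −3 |

At leading order, the first three pairs give

$$
-\frac45\left(\frac89-\frac{405}{28}-\frac5{252}\right)\delta=\frac{1142}{105}\,\delta,
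$$

which is Eq. (1). The next two pairs are of the same order, because $\vec F$ contains the undifferentiated strain and the memory modes are of Newtonian size. They are lost when radiative moments are replaced by source moments, as in Ref. [3]. The full leading coefficient is

$$
\frac{1142}{105}+\frac1{294}+\frac1{26460}=\frac{1175}{108}. \tag{15}
$$

The difference is only $0.03\%$, so it does not affect the numerical conclusions of Ref. [3].

Multiplying out the series in Eq. (14), we obtain

$$
g=\delta\,g_{\rm NS}+g_{\rm S}+g_0+O(\chi v^5,v^6), \tag{16}
$$

where $\chi$ stands for either spin. The nonspinning oscillatory modes give

$$
\begin{aligned}
g_{\rm NS}={}&\frac{1142}{105}-\left(\frac{3407}{63}+\frac{4103}{189}\nu\right)v^2
+\left[\frac{1952\pi}{35}+i\left(\frac{734}{15}+\frac{146}{105}\ln2-\frac{486}7\ln\frac32\right)\right]v^3\\
&+\left(-\frac{1325059}{41580}+\frac{7024711}{41580}\nu+\frac{2526673}{124740}\nu^2\right)v^4
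-\pi\left(\frac{4960}{21}+\frac{11212}{45}\nu\right)v^5\\
&+i\left[-\frac{74237}{315}+\frac{2105413}{4725}\nu-\left(\frac{1475}9-\frac{454418}{945}\nu\right)\ln2+\frac{4049-3966\nu}{7}\ln\frac32\right]v^5 .
\end{aligned}\tag{17}
$$

The last line includes the contribution $292352\,i\nu v^5/525$ of $w_1$. The spin terms of the oscillatory modes give

$$
\begin{aligned}
g_{\rm S}={}&-\frac{16}{15}\Sigma\,v-\left(\frac{2633}{45}\delta S+\frac{1853-7619\nu}{105}\Sigma\right)v^3\\
&+\left\{\left[-\frac{16\pi}5+\frac{8i}{15}(1+4\ln2)\right]\Sigma+\frac{571}{21}\delta a^2+\frac83a\Sigma+\frac4{35}\delta\Sigma^2\right\}v^4 .
\end{aligned}\tag{18}
$$

The pairs with $m=0$ give a small term, which we leave in factored form:

$$
g_0=\frac{\bar f_{31}}{v}\left(\frac{f_{20}}{294}+\frac{f_{40}}{26460}\right)+\frac{\bar f_{51}}v\left(\frac{f_{40}}{1995840}-\frac{839\,f_{60}}{12786149376}\right)-\frac{136}{225}\,i\delta\nu v^5 . \tag{19}
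$$

As a check, Eq. (9) shows that the same sum with $w$ replaced by $m(m+1)$ gives the momentum flux. We find

$$
\begin{aligned}
\hat\lambda\cdot\dot{\vec P}=\frac{464}{105}\nu^2x^{11/2}\Big\{&\delta\Big[1-\Big(\frac{452}{87}+\frac{1139}{522}\nu\Big)v^2+\frac{309\pi}{58}v^3\\
&\quad+\Big(-\frac{71345}{22968}+\frac{36761}{2088}\nu+\frac{147101}{68904}\nu^2\Big)v^4-\pi\Big(\frac{2663}{116}+\frac{2185}{87}\nu\Big)v^5\Big]\\
&-\frac7{29}\Sigma v-\Big[\frac{470}{87}\delta S+\Big(\frac{67}{58}-\frac{206}{29}\nu\Big)\Sigma\Big]v^3+\cdots\Big\},
\end{aligned}\tag{20}
$$

in agreement with Refs. [10–13]. This checks the $m\geq1$ coefficients $C$, the real parts of the nonspinning products, and the spin-orbit products through $v^3$.

These results predict the nuisance parameters $(\alpha_1,\alpha_2)$ of Ref. [3]. That work takes its phase from $h_{21}$, which means $\psi-\arg f_{21}$. Normalizing the parameters so that Eq. (1) corresponds to $(1,0)$, we get

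$$
\alpha_1-i\alpha_2=\frac{105}{1142}\,\frac g\delta\,e^{i\arg f_{21}}. \tag{21}
$$

The corrections to $\alpha_1$ are substantial. For a nonspinning binary with $\nu=0.2$ and $x=0.08$, the 1PN, 1.5PN, and 2.5PN terms are about $-0.43$, $+0.36$, and $-0.15$. This slow convergence favors using Eq. (8) or (10) when NR modes are available.

Spin adds $-\frac{56}{571}(\Sigma/\delta)v$ to Eq. (21), which is unbounded near equal masses. There Eq. (1) vanishes, whereas the charge tends to $\frac{16}{15}\nu^2M^2\Sigma x^3\hat\lambda$. Moreover, $f_{21}$ passes through zero near $\delta=-\frac32\Sigma v$, and $\alpha_1$ then changes sign.

### B. Precessing spins

For quasicircular orbits, the leading spin-orbit momentum flux is [10]

$$
\dot{\vec P}_{\rm SO}=\frac{16}{15}\nu^2x^6\left(2\Sigma_\lambda\hat\ell-\Sigma_\ell\hat\lambda\right), \tag{22}
$$

where subscripts denote components. It oscillates at the orbital frequency, up to precession corrections of relative order $x$. Its contribution to the charge is therefore $-\dot{\vec P}_{\rm SO}/\Omega^2$. The operator $A^i$ does not couple modes of equal $\ell$, so the 0.5PN spin term in the current quadrupole does not enter $\vec F$ at this order.

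One further 0.5PN effect comes from the orientation of the memory. The memory is the time integral of an energy flux that is axisymmetric about $\hat\ell$. The tilt $\hat J-\hat\ell=v\vec S_\perp/\nu+O(v^2)$ precesses on a time scale $\propto x^{-5/2}$, much shorter than the accumulation time $\propto x^{-4}$. To first order in the tilt, the memory is thus axisymmetric about $\hat J$.

By rotational covariance, the two memory terms in Eq. (15) are proportional to $U_{ijk}\hat J^{\langle jk\rangle}$ and $\hat J^{\langle ijkl\rangle}U_{jkl}$. Here $U_{ijk}$ is the radiative octupole and angle brackets denote the symmetric trace-free part. To first order in the tilt only the $m=\pm1$ part of $U_{ijk}$ contributes, and it is proportional to $\hat\lambda^{\langle i}\hat\ell^j\hat\ell^{k\rangle}$.

Let $\theta_\lambda=\hat J\cdot\hat\lambda=vS_\lambda/\nu$. The two contractions are then proportional to $\hat\lambda+2\theta_\lambda\hat\ell$ and $\hat\lambda-5\theta_\lambda\hat\ell$, with normalizations fixed by Eq. (15). Since $2/294-5/26460=5/756$, we obtain

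$$
\vec{\mathcal G}=-\nu^2M^2x^{5/2}\left\{\left(\frac{1175}{108}\delta-\frac{16}{15}\Sigma_\ell v\right)\hat\lambda+\left(\frac{32}{15}\Sigma_\lambda+\frac{5\delta}{756\nu}S_\lambda\right)v\,\hat\ell+O(x)\right\}. \tag{23}
$$

The charge now oscillates out of the orbital plane, so its third component should also be modeled in the fit.

### C. Eccentric orbits

For eccentric orbits, Eq. (12) contains terms whose frequency $\omega_{k'}-\omega_k$ is the periastron advance rate $\dot\varpi$. This rate is smaller than the orbital frequency by one PN order, so these terms dominate. A related enhancement of the recoil near orbital resonances was found by van de Meent [15].

For aligned spins, the momentum flux through 0.5PN order is [9,10]

$$
\begin{aligned}
\dot{\vec P}={}&-\frac{8\delta\nu^2}{105}\frac{M^4}{r^4}\left[\dot r\Big(5v_t^2-2\dot r^2+\frac{4M}r\Big)\hat n-v_t\Big(50v_t^2+12\dot r^2+\frac{8M}r\Big)\hat\lambda\right]\\
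&-\frac{8\nu^2\Sigma}{15}\frac{M^5}{r^5}\left[4\dot rv_t\,\hat n+2(v_t^2-\dot r^2)\hat\lambda\right],
\end{aligned}\tag{24}
$$

where $r$ is the separation and $v_t$ is the tangential velocity.

At this order we may average over a Keplerian ellipse. Let $e$ be its eccentricity, $M/y$ its semilatus rectum, $\vartheta$ the true anomaly, and $\xi=1+e\cos\vartheta$. Then $M/r=y\xi$, $v_t=\sqrt y\,\xi$, and $\dot r=\sqrt y\,e\sin\vartheta$. The time average of a quantity $Q$ is $(1-e^2)^{3/2}\oint Q\,\xi^{-2}d\vartheta/2\pi$.

The component of Eq. (24) along the periastron direction $\hat p$ is odd in $\vartheta$ and averages to zero. The other component is a trigonometric polynomial after weighting by $\xi^{-2}$, and gives

$$
\langle\dot{\vec P}\rangle=\frac{\nu^2}{30}y^{11/2}(1-e^2)^{3/2}e\left[\delta(312+456e^2+37e^4)-4\Sigma\sqrt y\,(28+39e^2+3e^4)\right]\hat\ell\times\hat p . \tag{25}
$$

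The first term is Fitchett's averaged force [9]. The vector $\hat p$ rotates at the rate [16]

$$
M\dot\varpi=3y^{5/2}(1-e^2)^{3/2}\left[1-\tfrac13(7S+3\delta\Sigma)\sqrt y+O(y)\right]. \tag{26}
$$

Integrating twice gives $-\langle\dot{\vec P}\rangle/\dot\varpi^2$. At fixed $e$, the flux $\vec F$ corrects this at relative order $y$, radiation reaction at order $y^{3/2}$, and the orbital-frequency terms at order $y^2$. Therefore

$$
\begin{aligned}
\vec{\mathcal G}=-\frac{\nu^2M^2\sqrt y\,e}{270(1-e^2)^{3/2}}\Big\{&\delta(312+456e^2+37e^4)\Big[1+\tfrac23(7S+3\delta\Sigma)\sqrt y\Big]\\
&-4\Sigma\sqrt y\,(28+39e^2+3e^4)\Big\}\,\hat\ell\times\hat p+O(\nu^2M^2y^{3/2}).
\end{aligned}\tag{27}
$$

For small $e$, this slow circle is superposed on the out-spiral of Eq. (13). The ratio of their radii is $0.106\,e/x^2$ at leading order. At $x=0.06$, the two are comparable already for $e\approx0.03$.

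The period of the slow circle is about $1/(3x)$ orbits, which is comparable to a typical fitting window. If it is not modeled, much of it will be absorbed into the fitted boost and translation.

## V. Sensitivity analysis

We now bound the error of the fitted frame for quasicircular, nonprecessing binaries. Suppose that a model differs from the true $\mathcal G_+$ by $-E\,R(u)e^{i\psi}$. Dropping the small last term of Eq. (5), the data to be fitted are

$$
\frac{\mathcal G'_+-\mathcal G_+^{\rm model}}E=\Delta_+-\beta_+t+Re^{i\psi},\qquad t\equiv u-\frac{iJ}E . \tag{28}
$$

The dropped term vanishes in the correct frame, as does the error from evaluating Eq. (10) on displaced modes. Both are handled by iterating the frame transformation.

Take a window $u=u_c+\sigma T/2$ with $|\sigma|\le1$ and weight $W=(1-\sigma^2)^k$. The usual fit has $k=0$, and tapers with $k>0$ are standard in frequency analysis [17]. Let $\langle\cdot\rangle_W$ denote the weighted mean, and let $\tilde t=t-\langle t\rangle_W$.

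The least-squares errors in the boost and in the central offset $X_c=\Delta_+-\beta_+\langle t\rangle_W$ are

$$
\delta\beta_+=-\frac{\langle\bar{\tilde t}\,Re^{i\psi}\rangle_W}{\langle|\tilde t|^2\rangle_W},\qquad \delta X_c=\langle Re^{i\psi}\rangle_W . \tag{29}
$$

The denominator is at least $\langle(u-u_c)^2\rangle_W=T^2/[4(2k+3)]$.

Let $\Omega_0$ be the smallest frequency in the window. Assume that $R$ and its first $k+1$ derivatives in $\sigma$ are bounded by $R_*$. Assume likewise that $\Omega_0/\Omega$ and $\tilde t/T$, with their first $k+1$ derivatives, are bounded by $B$.

We write $e^{i\psi}=(2/i\Omega T)\,\partial_\sigma e^{i\psi}$ and integrate the numerators by parts $k+1$ times. The first $k$ steps produce no boundary terms, because $W$ has zeros of order $k$ at both ends. For $\Omega_0T\geq1$ it follows that

$$
|\delta X_c|+T|\delta\beta_+|\le\frac{c_{k,B}\,R_*}{(\Omega_0T)^{k+1}}, \tag{30}
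$$

where $c_{k,B}$ depends only on $k$ and $B$. For constant $R$ and $\Omega$ one has exactly

$$
|\delta X_c|=|R|\,(2k+1)!!\,\frac{|j_k(\zeta)|}{\zeta^k},\qquad \zeta=\frac{\Omega T}2,
$$

with $j_k$ a spherical Bessel function. The power of $\Omega_0T$ in Eq. (30) is therefore sharp.

Table II gives $R_*$ for each model. The squares of its entries control the contribution of model error to the variance across windows. Constant nuisance parameters can absorb the value of Eq. (21) at one instant, but not its change across the window. They therefore do not improve the PN order of the second row when the window spans a fixed fraction of the inspiral.

**Table II.** Order of the residual $R_*$, in units of $\nu^2Mx^{5/2}$. The small memory offset of Eq. (15) is ignored in the second row.

| Model | Nonspinning | Aligned spins |
|---|---|---|
| Linear fit [2] | $1$ | $1$ |
| Leading order, Eq. (1) [3] | $x$ | $x^{1/2}$ |
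| PN series, Eq. (16) | $x^3$ | $x^{5/2}$ |
| Mode sum, Eq. (10) | $\nu x^{5/2}$ | $\nu x^{5/2}$ |
| Eq. (8) at order $j$ | $(\nu x^{5/2})^j$ | $(\nu x^{5/2})^j$ |

## VI. Discussion and conclusions

The physical motion of the Bondi CoM charge is determined by the waveform. For quasicircular, nonprecessing binaries it is given by Eq. (10), and to any adiabatic order by Eq. (8). These formulas remove the need for nuisance parameters and the restriction to unequal masses in Ref. [3]. Their PN expansion corrects the known leading coefficient and extends it by 2PN orders with spins and 2.5PN orders without. We also found the leading effects of precession and eccentricity.

Three limitations remain. First, we have not applied these results to NR data. Equation (30) bounds the error due to the model, and does not cover junk radiation or numerical error.

Second, the PN coefficients take the published modes as input. Their imaginary parts, including the 2.5PN term, and the quadratic-in-spin terms are not tested by Eq. (20). Equations (8), (10), and (12) do not depend on this input.

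Third, the closed forms for precessing and eccentric binaries extend only through 0.5PN order, and treat the two effects separately. Equation (12) reduces the general case to a sum over waveform harmonics.

## Appendix: Waveform modes

The nonspinning modes are from Ref. [18], the memory modes from Ref. [19], and the spin terms from Ref. [20], specialized to black holes. We use the sign convention of Ref. [18]; an overall sign of $h$ does not affect $\vec{\mathcal G}$. The phase $\psi$ is the usual tail-corrected orbital phase.

The constants are

$$
\begin{gathered}
b_{22}=1,\quad b_{21}=\tfrac i3,\quad b_{33}=-\tfrac{3i}4\sqrt{\tfrac{15}{14}},\quad b_{32}=\tfrac13\sqrt{\tfrac57},\quad b_{31}=\tfrac i{12\sqrt{14}},\\
b_{44}=-\tfrac89\sqrt{\tfrac57},\quad b_{43}=-\tfrac{9i}{4\sqrt{70}},\quad b_{42}=\tfrac{\sqrt5}{63},\quad b_{41}=\tfrac i{84\sqrt{10}},\\
b_{55}=\tfrac{625i}{96\sqrt{66}},\quad b_{53}=-\tfrac{9i}{32}\sqrt{\tfrac3{110}},\quad b_{51}=\tfrac i{288\sqrt{385}},\\
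b_{20}=-\tfrac5{14\sqrt6},\quad b_{30}=-\tfrac{2i}5\sqrt{\tfrac67},\quad b_{40}=-\tfrac1{504\sqrt2},\quad b_{60}=\tfrac{4195}{1419264\sqrt{273}} .
\end{gathered}
$$

Let $\tau=1-3\nu$, $l_2=\ln2$, and $l_3=\ln\frac32$. To the orders needed, the nonspinning oscillatory series are

$$
\begin{aligned}
f_{22}={}&1+\tfrac{-107+55\nu}{42}v^2+2\pi v^3+\left(-\tfrac{2173}{1512}-\tfrac{1069}{216}\nu+\tfrac{2047}{1512}\nu^2\right)v^4+\left(\tfrac{-107+34\nu}{21}\pi-24i\nu\right)v^5,\\
\frac{f_{21}}{\delta v}={}&1+\tfrac{-17+20\nu}{28}v^2+\left[\pi-i\left(\tfrac12+2l_2\right)\right]v^3+\left(-\tfrac{43}{126}-\tfrac{509}{126}\nu+\tfrac{79}{168}\nu^2\right)v^4\\
&+\left[\tfrac{-17+6\nu}{28}\pi+i\left(\tfrac{17}{56}-\tfrac{353}{28}\nu+\tfrac{17-6\nu}{14}l_2\right)\right]v^5,\\
\frac{f_{33}}{\delta v}={}&1+(-4+2\nu)v^2+\left[3\pi+i\left(-\tfrac{21}5+6l_3\right)\right]v^3+\left(\tfrac{123}{110}-\tfrac{1838}{165}\nu+\tfrac{887}{330}\nu^2\right)v^4\\
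&+\left[\tfrac{-24+9\nu}2\pi+i\left(\tfrac{84}5-\tfrac{48103}{1215}\nu+(-24+9\nu)l_3\right)\right]v^5,\\
\frac{f_{31}}{\delta v}={}&1-\tfrac{8+2\nu}3v^2+\left[\pi-i\left(\tfrac75+2l_2\right)\right]v^3+\left(\tfrac{607}{198}-\tfrac{136}{99}\nu-\tfrac{247}{198}\nu^2\right)v^4\\
&+\left[-\tfrac{16+7\nu}6\pi+i\left(\tfrac{56-\nu}{15}+\tfrac{16+7\nu}3l_2\right)\right]v^5,\\
f_{32}={}&\tau v^2+\left(-\tfrac{193}{90}+\tfrac{145}{18}\nu-\tfrac{73}{18}\nu^2\right)v^4+\left[2\pi\tau+i\left(-3+\tfrac{66}5\nu\right)\right]v^5,\\
f_{44}={}&\tau v^2+\left(-\tfrac{593}{110}+\tfrac{1273}{66}\nu-\tfrac{175}{22}\nu^2\right)v^4+\left[4\pi\tau+i\left(-\tfrac{42}5+\tfrac{1193}{40}\nu+8\tau l_2\right)\right]v^5,\\
f_{42}={}&\tau v^2+\left(-\tfrac{437}{110}+\tfrac{805}{66}\nu-\tfrac{19}{22}\nu^2\right)v^4+\left[2\pi\tau+i\left(-\tfrac{21}5+\tfrac{84}5\nu\right)\right]v^5,\\
\frac{f_{51}}{\delta v^3}={}&1-2\nu+\tfrac{-179+352\nu-4\nu^2}{39}v^2+\left[(\pi-2il_2)(1-2\nu)+i\left(-\tfrac{181}{70}+\tfrac{626}5\nu\right)\right]v^3,
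\end{aligned}
$$

together with $f_{43}=f_{41}=f_{55}=f_{53}=\delta(1-2\nu)v^3$.

The nonspinning $m=0$ series are $f_{30}=\nu v^5$, $f_{60}=(1-\frac{3612}{839}\nu)v^2$, and

$$
\begin{aligned}
f_{20}={}&1+\left(-\tfrac{4075}{4032}+\tfrac{67}{48}\nu\right)v^2+\left(-\tfrac{151877213}{67060224}-\tfrac{123815}{44352}\nu+\tfrac{205}{352}\nu^2\right)v^4-\tfrac{253\pi}{336}\delta^2v^5,\\
f_{40}={}&1+\left(-\tfrac{180101}{29568}+\tfrac{27227}{1056}\nu\right)v^2+\left(\tfrac{2201411267}{158505984}-\tfrac{34829479}{432432}\nu+\tfrac{844951}{27456}\nu^2\right)v^4-\tfrac{13565\pi}{1232}\delta^2v^5 .
\end{aligned}
$$

The spin terms to be added are

$$
\begin{aligned}
f^{\rm S}_{22}&=-\left(2S+\tfrac23\delta\Sigma\right)v^3+a^2v^4,\qquad f^{\rm S}_{32}=2(S+\delta\Sigma)v^3,\\
f^{\rm S}_{21}&=\tfrac32\Sigma v^2+\tfrac{-86\delta S+(139\nu-79)\Sigma}{14}v^4+\left\{\tfrac32\Sigma\left[\pi-i\left(\tfrac12+2l_2\right)\right]+\tfrac32\delta a^2-a\Sigma+\tfrac12\delta\Sigma^2\right\}v^5,\\
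f^{\rm S}_{33}&=-\tfrac12(7\delta S+3\tau\Sigma)v^4+\tfrac32\delta a^2v^5,\\
f^{\rm S}_{31}&=\tfrac12(\delta S+5\tau\Sigma)v^4+\left(\tfrac32\delta a^2+4a\Sigma\right)v^5,\\
f^{\rm S}_{20}&=\left(\tfrac{16}3S+\tfrac{419}{160}\delta\Sigma\right)v^3-\left(a^2+\tfrac1{32}\Sigma^2\right)v^4,\\
f^{\rm S}_{40}&=\left(10S+\tfrac{57}8\delta\Sigma\right)v^3-\left(a^2+\tfrac5{48}\Sigma^2\right)v^4 .
\end{aligned}
$$
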